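# Weak annihilation in beauty-charmed baryons at next-to-leading order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The process $bc\to cs$ contributes to the lifetimes of $\Xi_{bc}^{+,0}$ and feeds their single-charm search channels. Current lifetime predictions include it only at leading order. We calculate the complete $\mathcal O(\alpha_s)$ correction to the current-current weak-annihilation topology, with exact dependence on $m_c/m_b$, for both spins and both color states of the $bc$ pair. The single-charm width is obtained in closed form. The lifetime also receives a cut with an additional $c\bar c$ pair, which we reduce to one-dimensional integrals. For $m_c/m_b\to0$ this cut cancels all power-enhanced terms and double logarithms, and the result reproduces the known two-loop coefficients for a massless spectator. At physical masses, the scale dependence of the scalar-diquark width falls by more than a factor of four. The axial-vector-diquark width is about ten times larger than previously found.

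## I. Introduction

The discovery of $\Xi_{cc}^{++}$ [1] has made the beauty-charmed baryons a natural next target. Searches through channels such as $\Xi_{bc}^0\to D^0pK^-$ [2] depend on the lifetime and on the rate of $bc\to cs$. This process is called weak annihilation or $W$ exchange, and it is very sensitive to the spin of the $bc$ diquark [3,4].

Yang, Liang, Qin and Shao [5] calculated the inclusive $\Xi_{bc}\to X_{cs}$ width for a mixture of scalar and axial-vector diquarks. They treated the scalar at leading order (LO), added real gluon emission for the axial vector, and left the virtual corrections open. The recent lifetime analyses of Dulibić, Melić and Nišandžić [6] and of Cheng, Liu and Xu [7] include the heavy-light spectator terms at next-to-leading order (NLO). Both keep the $bc$ terms at LO, and Ref. [6] notes that their NLO corrections are unavailable. The existing NLO coefficients [8,9] assume a massless spectator, so they do not apply to an incoming charm quark.

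In this work we calculate the NLO weak-annihilation coefficient with massive charm in both the initial and the final state. There are three new results.

(i) We obtain the single-charm width through $\mathcal O(\alpha_s)$ in closed form, including penguin contributions.

(ii) We correct the normalization and a relative sign in the axial-vector width of Ref. [5].

(iii) We calculate the four-body cut needed for the lifetime. Bigi and Uraltsev showed that such cuts cancel inverse powers of a light spectator mass [10]. Here we keep their full mass dependence.

Section II sets up the factorization. The cuts are calculated and checked in Section III. Section IV gives numerical results, and Section V concludes. The required integrals are listed in the Appendix.

## II. Heavy diquark effective theory

We use the standard Hamiltonian [11]

$$
\mathcal H_{\rm eff}=\frac{4G_F}{\sqrt2}V_{cb}V_{cs}^*\Big[\sum_{j=1}^6C_jO_j+C_8O_8\Big],\qquad
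O_2=(\bar c\gamma^\mu P_Lb)(\bar s\gamma_\mu P_Lc). \tag{1}
$$

Here $O_1$ is the color-rearranged partner of $O_2$, and $C_\pm=C_2\pm C_1$. The penguin coefficients $C_{3,\dots,6}$ are counted as $\mathcal O(\alpha_s)$. We work in $D=4-2\epsilon$ dimensions in the NDR-$\overline{\rm MS}$ scheme, defined by

$$
\begin{aligned}
\gamma^\mu\gamma^\alpha\gamma^\beta P_L\otimes\gamma_\mu\gamma_\alpha\gamma_\beta P_L&\to(16-4\epsilon)\,\gamma^\mu P_L\otimes\gamma_\mu P_L,\\
\gamma^\mu\gamma^\alpha\gamma^\beta P_L\otimes\gamma_\beta\gamma_\alpha\gamma_\mu P_L&\to(4-8\epsilon)\,\gamma^\mu P_L\otimes\gamma_\mu P_L .
\end{aligned}\tag{2}
$$

This scheme preserves the Fierz symmetry of the current-current graphs.

The heavy-quark masses are pole masses, and $m_s=0$. Masses, momenta and the scale $\mu$ are measured in units of $m_{bc}=m_b+m_c$. We define

$$
\begin{gathered}
r_c=\rho=\frac{m_c}{m_{bc}},\quad r_b=1-\rho,\quad z=\rho^2,\quad\delta=1-z,\\
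\ell=\ln z,\quad\lambda=\ln\delta,\quad\eta=\frac{1+z}{\delta},\quad a=\frac{\alpha_s}{4\pi}.
\end{gathered}
$$

The incoming quarks $i=b,c$ have momenta $p_i=r_iv$. The outgoing charm and strange quarks are labeled $f=1,2$ and have momenta $q_f$.

Hard gluons resolve the diquark, so we match at the quark level in nonrelativistic QCD [12]. At leading order in the relative velocity,

$$
\Gamma=\frac{2G_F^2}{\pi}|V_{cb}V_{cs}|^2m_{bc}^2\delta^2\sum_{R=\bar3,6}\ \sum_{J=0,1}G_{R,J}\,\langle\mathcal O_{R,J}\rangle . \tag{3}
$$

The matrix element $\langle\mathcal O_{R,J}\rangle$ is the density at zero separation of a $bc$ pair with color $R$ and spin $J$. Color conservation and rotational invariance exclude off-diagonal terms. We calculate $G_{R,J}$ at zero relative momentum in dimensional regularization. This selects the hard region [13] and leaves the Coulomb singularity in the matrix element.

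In the diquark picture the baryon is $\cos\theta\,|\Xi_{\mathcal X}\rangle+e^{i\phi}\sin\theta\,|\Xi_{\mathcal S}\rangle$, with axial-vector and scalar diquarks respectively [5]. Then $\langle\mathcal O_{\bar3,0}\rangle=\sin^2\theta\,|\psi_{bc}(0)|^2$ and $\langle\mathcal O_{\bar3,1}\rangle=\cos^2\theta\,|\psi_{bc}(0)|^2$, while the sextet terms vanish. The natural unit of width is

$$
\Gamma_0=\frac{2G_F^2}{\pi}|V_{cb}V_{cs}|^2m_{bc}^2\delta^2|\psi_{bc}(0)|^2 . \tag{4}
$$

By a Fierz transformation, the Dirac structure of $O_{1,2}$ is proportional to $(c^TCP_Lb)(\bar cP_RC\bar s^T)$. The first factor annihilates only $J=0$. At LO, therefore, $G_{\bar3,0}=C_-^2$, $G_{6,0}=C_+^2$ and $G_{R,1}=0$.

The same structure simplifies the radiative corrections. An incoming quark that emits a gluon of momentum $k$ gives the factor

$$
\frac{(\not p_i-\not k+r_i)\gamma^\alpha}{D_i}u_i=\frac{(2p_i-k)^\alpha-\frac12[\not k,\gamma^\alpha]}{D_i}u_i,\qquad D_i=k^2-2p_i\cdot k . \tag{5}
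$$

After the chiral projection, the commutator is linear in the Pauli matrices of quark $i$. This has two consequences, both valid for off-shell $k$.

- For $J=0$ the commutator drops out, and each incoming quark couples to the gluon as a scalar.
- For $J=1$ only the commutator survives. It has opposite signs for $b$ and $c$, because $\boldsymbol\sigma_b+\boldsymbol\sigma_c$ annihilates the singlet.

For the color algebra, let $t_1^a$ act on the line $b\to c$ and $t_2^a$ on the line $c\to s$. The weak vertex is $W=C_2+C_1\mathsf P$, where $\mathsf P$ exchanges the two colors. We need the expectation values

$$
w_0=-\langle t_1\!\cdot t_2\,W^2\rangle,\quad w_{if}=\langle Wt_f^aWt_i^a\rangle,\quad w_+=\langle t_1^aW^2t_1^a\rangle,\quad w_-=\langle t_1^aW^2t_2^a\rangle ,
$$

with $t_b\equiv t_1$ and $t_c\equiv t_2$. They follow from $t_1\cdot t_2=\mathsf P/2-1/6$ and are listed in Table I.

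**Table I.** Color weights.

| $R$ | $w_0$ | $w_{b1}=w_{c2}$ | $w_{b2}=w_{c1}$ | $w_\pm$ |
|---|---|---|---|---|
| $\bar3$ | $\frac23C_-^2$ | $\frac13C_-^2+C_+C_-$ | $\frac13C_-^2-C_+C_-$ | $\frac13C_-^2\pm C_+^2$ |
| $6$ | $-\frac13C_+^2$ | $\frac56C_+^2+\frac12C_+C_-$ | $\frac56C_+^2-\frac12C_+C_-$ | $\frac56C_+^2\pm\frac12C_-^2$ |

## III. Operator product expansion

The weak-annihilation topology consists of the forward-scattering graphs in which both incoming quark lines end on one weak vertex and both outgoing lines start from the other. This set is fixed by the flow of the quark lines and is gauge invariant. At $\mathcal O(\alpha_s)$ it has cuts through $cs$, through $csg$, and through $cs\bar c$ accompanied by a spectator charm quark. The first two give the single-charm annihilation width. All three enter the lifetime.

Divergent quantities below are quoted in units of $a(4\pi\mu^2)^\epsilon\Gamma(1+\epsilon)$.

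### A. Virtual corrections

Only $J=0$ contributes, because the $J=1$ tree amplitude vanishes. There are six ways to exchange a gluon between two quark legs. Take one leg with incoming momentum $p$ and the other with outgoing momentum $q$, crossing where necessary. Set $P=xp+(1-x)q$. After the loop integration and one Feynman-parameter integration, each graph equals the tree amplitude times

$$
V=\int_0^1\!dx\,(P^2)^{-\epsilon}\left\{U+\frac1{P^2}\left[\frac{2p\cdot q}{\epsilon}+\frac{2n(x)}{1-2\epsilon}\right]\right\}. \tag{6}
$$

For a pair $(i,f)$, Eq. (5) reduces the numerator to $4p\cdot q+2q\cdot k+2\not p\not k+k^2$, where $k$ now flows into the incoming quark. The Dirac equations of the final quarks give $\not p\not q\to2p\cdot q-r_iq^2$. The pairs $(b,c)$ and $(1,2)$ are scalar vertices. The three cases are

$$
\begin{aligned}
(i,f):&\quad U=\tfrac1\epsilon-\tfrac32,&&n=x(p\cdot q+p^2)+(1-x)\big[2p\cdot q+(1-r_i)q^2\big],\\
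(b,c):&\quad U=\tfrac4\epsilon+1,&&n=(x-\rho)(r_b-r_c),\quad p=p_b,\quad q=-p_c,\\
(1,2):&\quad U=\tfrac4\epsilon+1,&&n=2p\cdot q+xp^2,\quad p=-q_1,\quad q=q_2 .
\end{aligned}\tag{7}
$$

The constants $U$ follow from Eq. (2) as $\frac{4-8\epsilon}{4\epsilon(1-\epsilon)}-\frac12$ and $\frac{16-4\epsilon}{4\epsilon(1-\epsilon)}-2$. The infrared poles multiply the unmodified tree structure. The four-dimensional Fierz identity is therefore needed only in finite terms.

Color conservation lets us assign to each pair half of the field renormalization of each of its legs. This is $\delta Z=-m^{-2\epsilon}(3/\epsilon+4)$ for a massive leg and zero for a massless one. The pairs $(b,c)$ and $(1,2)$ also require an $\overline{\rm MS}$ subtraction of $3/\epsilon$. With $\gamma_i=(1-r_i)/(r_i-z)$ and the integrals in the Appendix, the renormalized factors are

$$
\begin{aligned}
F_{bc}={}&1+3\ln\frac{\mu^2}{r_br_c},\\
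{\rm Re}\,F_{12}={}&-\frac1{\epsilon^2}+\frac{2\lambda-\ell-5/2}{\epsilon}+3+\frac{4\pi^2}3+2{\rm Li}_2(z)+\frac{\ell^2}2+2\ell\lambda-2\lambda^2\\&-\frac\ell2+2z(\lambda-\ell)+3\ln\mu^2,\\
F_{i2}={}&-\frac1{\epsilon^2}+\frac{2\lambda-5/2}{\epsilon}-\frac{11}2-2\lambda^2+2\lambda+3\ln r_i-2{\rm Li}_2\Big(1-\frac\delta{r_i}\Big),\\
F_{i1}={}&-\frac{2+\eta\ell}{\epsilon}-\frac72+\ln r_i+\frac{3\ell}2+\frac{2r_i}{r_i-z}\ln\frac{r_i}z\\&+\eta\Big[\frac{\ell^2}2+2\ell\ln\frac{r_i\delta}{r_i-z}-2{\rm Li}_2(-\gamma_i)+2{\rm Li}_2(-z\gamma_i)\Big].
\end{aligned}\tag{8}
$$

These are spin-singlet projections of vertex functions known from heavy-quark currents [14].

### B. Real emission

For $J=0$, choose the gluon polarization so that $v\cdot\varepsilon=k\cdot\varepsilon=0$. Equation (5) then shows that the incoming quarks do not radiate.

Define $y_f=2q_f\cdot k$, $x=y_1+y_2$ and $\xi=y_2/x$. For Abelian charges $e_1,e_2$ of the final quarks, the amplitude is

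$$
g_s\,\bar u_1\big(j\cdot\varepsilon+h\not\varepsilon\not k\big)P_RC\bar u_2^T,\qquad h=\frac{e_1}{y_1}-\frac{e_2}{y_2},\qquad j=\frac{2h}x(y_2q_1-y_1q_2).
$$

The common factor $h$ is the familiar radiation-zero factor [15]. The squared amplitude is $g_s^2[-\delta j^2+2(1-\epsilon)h^2y_1y_2]$. Dividing by the tree value $\delta$ gives

$$
g_s^2\,\frac{[e_1\xi-e_2(1-\xi)]^2}{\xi(1-\xi)}\left[\frac{4(x_m-x)}{x^2}+\frac{2(1-\epsilon)}\delta\right],\qquad x_m=\frac{\delta-\xi}{1-\xi}. \tag{9}
$$

The three-body phase space, divided by the two-body one, is

$$
\frac{(4\pi)^\epsilon\delta^{-1+2\epsilon}}{16\pi^2\Gamma(1-\epsilon)}\big[x^2\xi(1-\xi)(x_m-x)\big]^{-\epsilon}x\,dx\,d\xi,\qquad 0<x<x_m,\quad0<\xi<\delta .
$$

The color sum splits the rate into $\sum_{i,f}w_{if}R_f+w_0R_{12}$. The terms $R_1$, $R_2$ and $R_{12}$ have the charge factors $\Omega=\xi^2$, $(1-\xi)^2$ and $1$, respectively. The $x$ integral gives beta functions. With $\xi=\delta t$ and $u=1-\delta t$,

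$$
\begin{aligned}
R=\delta^{-2\epsilon}\!\int_0^1\!\frac{dt\,\Omega}{t^{1+\epsilon}}\bigg\{&-\frac2\epsilon\Big[1+2\epsilon+\Big(6-\frac{\pi^2}2\Big)\epsilon^2\Big]\frac{(1-t)^{1-3\epsilon}}{u^{2-2\epsilon}}\\&+\Big(1+\frac{3\epsilon}2\Big)\frac{(1-t)^{2-3\epsilon}}{u^{3-2\epsilon}}\bigg\}.
\end{aligned}\tag{10}
$$

The results are given in the Appendix. All poles cancel in $\Delta_{if}=2F_{if}+R_f$ and $\Delta_{12}=2{\rm Re}\,F_{12}+R_{12}$. With $\Delta_{bc}=2F_{bc}$, the $J=0$ correction is $aK_0$, where

$$
K_0=w_0(\Delta_{bc}+\Delta_{12})+\sum_{i=b,c}\ \sum_{f=1,2}w_{if}\Delta_{if}, \tag{11}
$$

and

$$
\begin{aligned}
\Delta_{bc}={}&2+6\ln\frac{\mu^2}{r_br_c},\\
\Delta_{12}={}&23+8{\rm Li}_2(z)+4\ell\lambda-(10-4z)\lambda-4z\ell\Big(1+\frac1\delta\Big)+6\ln\mu^2,\\
\Delta_{i1}={}&9-8\lambda+5\ell+2\ln r_i+\frac{4r_i}{r_i-z}\ln\frac{r_i}z-\frac{(1+2z)\ell}{\delta^2}-\frac{5+z}{2\delta}\\
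&+4\eta\Big[\ell\ln\frac{r_i}{r_i-z}-2{\rm Li}_2(\delta)-{\rm Li}_2(-\gamma_i)+{\rm Li}_2(-z\gamma_i)\Big],\\
\Delta_{i2}={}&\frac{15}2-2\pi^2-6\lambda+6\ln r_i+4{\rm Li}_2(\delta)-4{\rm Li}_2\Big(1-\frac\delta{r_i}\Big)-\frac1\delta-\frac{z(4-3z)\ell}{\delta^2}.
\end{aligned}\tag{12}
$$

For $J=1$, only the incoming quarks contribute to the emission. We keep $k$ off shell for later use. Let $\omega=v\cdot k$, and let $s=1-2\omega+k^2$ be the squared mass of the $cs$ pair. The commutator in Eq. (5) acts as $\boldsymbol\sigma\cdot(\omega\boldsymbol\varepsilon-\varepsilon^0\mathbf k\pm i\mathbf k\times\boldsymbol\varepsilon)$. Contracting its square with $-g^{\alpha\beta}$ and averaging over the three spin states gives

$$
\mathcal I_1=\frac{4\omega^2-k^2}3\left[w_+\Big(\frac1{D_b^2}+\frac1{D_c^2}\Big)-\frac{2w_-}{D_bD_c}\right]. \tag{13}
$$

This is the squared amplitude in units of $g_s^2$ times the singlet tree rate at mass $\sqrt s$. That tree rate is proportional to $\varphi(s)=(s-z)^2/(s\delta^2)$, normalized to $\varphi(1)=1$.

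Since $d^4k=2\pi|\mathbf k|\,d\omega\,ds$, a cut contributes to $G_{R,J}$ the amount

$$
4a\int ds\,\varphi(s)\,\operatorname{Res}_\omega\left[\frac{|\mathbf k|}{k^2}\,\mathcal I_J\right], \tag{14}
$$

with the residue taken at fixed $s$. The gluon pole lies at $\omega=(1-s)/2$, with $z<s<1$. It gives $aK_1$, where

$$
K_1=\frac{1-6z+3z^2+2z^3-6z^2\ell}{18\,\delta^2}\left[w_+\Big(\frac1{r_b^2}+\frac1{r_c^2}\Big)-\frac{2w_-}{r_br_c}\right]. \tag{15}
$$

For the antitriplet the bracket equals

$$
\tfrac13C_-^2\Big(\frac1{r_b}-\frac1{r_c}\Big)^2+C_+^2\Big(\frac1{r_b}+\frac1{r_c}\Big)^2 .
$$

The formula of Ref. [5] has the two relative signs interchanged and a prefactor eight times smaller. The sign can be checked directly. The $C_-^2$ term is a color-preserving spin flip, so it must vanish when the two chromomagnetic moments are equal. Section III E checks both the sign and the normalization independently.

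### C. The four-body cut

The integrand of Eq. (14) has a second positive-energy pole, at $D_c=s-1+2r_b\omega=0$. There the charm propagator carries an on-shell antiquark of momentum $k-p_c$.

By the cutting rules, this residue is the interference of the spectator decay $b\to cs\bar c$ with the amplitude in which a virtual gluon creates the final $c\bar c$ pair. The double pole is the sum of the cuts through two charm propagators of equal momentum. The pole $D_b=0$ would require $\omega\ge2r_b>1$ and lies outside phase space.

At $D_c=0$ we have

$$
\omega=\frac{1-s}{2r_b},\quad k^2=2\rho\omega,\quad|\mathbf k|=\beta\omega,\quad\beta=\sqrt{1-\frac{2\rho}\omega},\quad z<s<(1-2\rho)^2. \tag{16}
$$

The cut is open for $m_b>2m_c$.

For $J=0$ we need the interference of the scalar vertex in Eq. (5) with emission from each leg. Let $D_f=k^2+2q_f\cdot k$ and $E_f=v\cdot q_f$, and let $f'$ denote the other final quark. Contracting with leg $f$ gives $4\rho E_f-D_f+2\rho\not v\not k$. In the spin sum,

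$$
\not v\not k\to1-2E_f+\frac{2(q_f^2E_{f'}-q_{f'}^2E_f)}{s-z}.
$$

Using $2E_2=\delta-D_1$ and $D_1+D_2=2\omega$, the terms containing $1/D_c$ become

$$
\begin{aligned}
\mathcal I_0\supset{}&-w_+\frac{(2p_c-k)^2}{D_c^2}-2w_-\frac{(2p_c-k)\cdot(2p_b-k)}{D_bD_c}\\
&-\frac2{D_c}\sum_fw_{cf}\left[\frac{2\rho\,(n_fL_f-z)}{s-z}-1\right],
\end{aligned}\tag{17}
$$

with $n_1=s-z^2$ and $n_2=s-z-z\delta+2z\omega$. The function $L_f$ is the average of $1/D_f$ over the $cs$ phase space:

$$
L_f=\frac{\ln(D_f^+/D_f^-)}{D_f^+-D_f^-},\quad D_2^\pm=k^2+\Big(1-\frac zs\Big)(\omega-k^2\pm|\mathbf k|),\quad D_1^\pm=2\omega-D_2^\mp .
$$

At fixed $s$, the derivatives needed for the double pole are $\partial_\omega k^2=2$ and $\partial_\omega|\mathbf k|=-(1-\omega)/|\mathbf k|$. In Eq. (17), the terms of order $1/\rho$ cancel through the identity $w_++w_-=w_{c1}+w_{c2}$. The cut contributes $a\bar K_J$, where

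$$
\begin{aligned}
\bar K_0&=\int d\nu\,(w_+X_++w_-X_-+w_{c1}X_1+w_{c2}X_2),\\
\bar K_1&=\int d\nu\,(w_+Y_++w_-Y_-),\qquad\int d\nu\equiv\int_z^{(1-2\rho)^2}\!ds\,\varphi(s)\,\beta ,
\end{aligned}\tag{18}
$$

and

$$
\begin{gathered}
X_+=\frac{1+\omega}{r_b^2\omega},\qquad X_-=\frac{2(2r_b-\omega)}{r_b(1-2\rho)\omega},\qquad X_f=\frac{4(z-n_fL_f)}{r_b(s-z)},\\
Y_+=-\frac1{3r_b^2}\left[\frac{(1-\omega)(2\omega-\rho)}{\rho\omega\beta^2}+\frac{2\omega(1-2\rho)}{\rho^2}\right],\qquad Y_-=\frac{2(2\omega-\rho)}{3\rho r_b(1-2\rho)} .
\end{gathered}\tag{19}
$$

### D. The widths

The complete NLO coefficients of the current-current weak-annihilation topology are

$$
\boxed{
\begin{aligned}
G_{\bar3,0}&=C_-^2+a(K_0+\bar K_0),\\
G_{6,0}&=C_+^2+a(K_0+\bar K_0),\\
G_{R,1}&=a(K_1+\bar K_1),
\end{aligned}}\tag{20}
$$

with the weights of Table I for each $R$. The explicit term $12aw_0\ln\mu^2$ cancels the running $dC_-^2/d\ln\mu=-16aC_-^2$ and $dC_+^2/d\ln\mu=8aC_+^2$.

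The single-charm width also receives penguin contributions through the two-body amplitude. The charm loop of $O_2$ and the operator $O_8$ give the known vertex [16]

$$
a\Big[C_2\Pi\,\bar s\gamma^\mu P_Lt^ab+\frac{2C_8m_b}{q^2}\,\bar s\,i\sigma^{\mu\nu}q_\nu P_Rt^ab\Big]\,\bar c\gamma_\mu t^ac,
$$

$$
\Pi=\frac23+4\int_0^1dx\,x(1-x)\ln\frac{z-x(1-x)q^2}{\mu^2},\qquad q^2=(p_b-q_2)^2=-\rho r_b^2 .
$$

The Gordon identity replaces $i\sigma^{\mu\nu}q_\nu P_R$ by $m_b(2v^\mu P_R-\gamma^\mu P_L)$. In the spin singlet, the structures $\gamma^\mu P_L\otimes\gamma_\mu P_R$ and $v^\mu P_R\otimes\gamma_\mu$ equal $-\rho/2$ and $(1+\rho)/4$ times $\gamma^\mu P_L\otimes\gamma_\mu P_L$. The antitriplet color factor is $2/3$. Hence $C_-$ is shifted by

$$
\delta C=C_4-C_3+\frac\rho2(C_5-C_6)+\frac{2a}3\Big[\Big(1-\frac\rho2\Big)C_2\Pi+\frac{1-2\rho}\rho C_8\Big].
$$

The tree-level part agrees with Ref. [5]. For $J=1$, penguin terms start at $\mathcal O(\alpha_s^2)$. The single-charm annihilation width through NLO is therefore

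$$
\boxed{\Gamma(\Xi_{bc}\to X_{cs})=\Gamma_0\Big[\sin^2\theta\,\big(C_-^2+2C_-\delta C+aK_0\big)+\cos^2\theta\,aK_1\Big].}\tag{21}
$$

As in Ref. [5], spectator decays such as $b\to sg$ are not counted in this width.

### E. The massless-spectator limit

Set $\mu=m_b$ and $\Lambda=\ln(1/\rho)$, and let $\rho\to0$. Equation (12) gives

$$
\Delta_{bc}\to2+6\Lambda,\quad\Delta_{12}\to23,\quad\Delta_{bf}\to\frac{13}2-\frac{4\pi^2}3,\quad\Delta_{cf}\to2\Lambda^2-6\Lambda+\frac{13}2-\frac{2\pi^2}3 .
$$

In Eq. (18), substitute $\omega=\rho(1+\cosh\vartheta)$. Then $\beta=\tanh(\vartheta/2)$ and $L_f\to\vartheta/(2\beta\omega)$, and we find

$$
\int\! d\nu X_+\to2\Lambda-\frac{11}2,\quad\int\! d\nu X_-\to8\Lambda-25,\quad\int\! d\nu X_f\to-2\Lambda^2+4\Lambda-4+\frac{2\pi^2}3 .
$$

The double logarithms cancel between the cuts.

For $J=1$, the $1/\rho^2$ and $1/\rho$ terms cancel. The $1/D_b^2$ term leaves $w_+/18$, and the mixed term leaves $-2w_-/3$. The $1/D_c^2$ term leaves $-w_+/3$ from the region $\omega\sim1$ and $+w_+$ from $\omega\sim\rho$. Altogether,

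$$
\begin{aligned}
K_0+\bar K_0&\to w_0(25+6\Lambda)+w_+\Big(\frac72-\frac{4\pi^2}3\Big)+w_-\Big(6\Lambda-16-\frac{4\pi^2}3\Big),\\
K_1+\bar K_1&\to\frac{13}{18}w_+-\frac23w_- .
\end{aligned}\tag{22}
$$

To compare with Ref. [8], we subtract the one-loop matrix element of its static-$b$ operators for a massive quark at rest. Each $b$–$c$ pair contributes $m_c^{-2\epsilon}(3/\epsilon-2)+\delta Z/2$, which is $3\Lambda-4$ after renormalization. The charm vertex contributes $0$ to the vector current and $-2$ to the axial current.

The subtraction is thus $2(w_0+w_-)(3\Lambda-4)-\frac32w_+$ for $J=0$, and $\frac12w_+$ for $J=1$. It removes the logarithm and leaves the entries of Table II.

**Table II.** The $\mathcal O(a)$ coefficients for a massless spectator.

| $R$ | $J=0$ | $J=1$ |
|---|---|---|
| $\bar3$ | $(21-\frac{8\pi^2}9)C_-^2+13C_+^2$ | $-\frac4{27}C_-^2+\frac89C_+^2$ |
| $6$ | $\frac{13}2C_-^2-(\frac{27}2+\frac{20\pi^2}9)C_+^2$ | $\frac49C_-^2-\frac{10}{27}C_+^2$ |

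Equation (27) of Ref. [8] gives the two-loop coefficients $c_k=(C_1^2+C_2^2)B_{k,11}+2C_1C_2B_{k,12}$. For $k=1,\dots,4$,

$$
\begin{aligned}
B_{k,11}&=\Big(\tfrac{188}{27}-\tfrac{16\pi^2}9,\ \tfrac{16}{27},\ -\tfrac{125}3-\tfrac{4\pi^2}3,\ -\tfrac43\Big),\\
B_{k,12}&=\Big(-\tfrac{1312}{81}-\tfrac{32\pi^2}{27},\ -\tfrac{32}{81},\ -\tfrac{374}{27}-\tfrac{28\pi^2}9,\ -\tfrac{100}{27}\Big).
\end{aligned}
$$

The $J=0$ projection of their operators is $c_1-\frac12c_2+t_1\!\cdot t_2\,(c_3-\frac12c_4)$. The $J=1$ projection is $\frac12(c_2+t_1\!\cdot t_2\,c_4)$. These reproduce all eight coefficients in Table II exactly.

Two further checks test the finite-mass dependence [17]. The function $\Delta_{12}-6$ is the known correction to the heavy-light scalar spectral function, with the constant $6$ arising from Eq. (2). At $r_i=1$, the function $\Delta_{i1}/4+3\ell/2$ is Kinoshita's correction to pointlike pion decay.

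## IV. Numerical analysis

We take $m_b=4.8$ GeV and $m_c=1.6$ GeV, so that $\rho=1/4$. We use $|V_{cb}V_{cs}|=0.040$ and, following Ref. [5], $|\psi_{bc}(0)|^2=0.87^2/(4\pi)\ {\rm GeV}^3$. This gives $\Gamma_0=3.0\times10^{-13}$ GeV.

At $\mu=m_{bc}$, Eq. (12) gives

$$
(\Delta_{bc},\Delta_{12},\Delta_{b1},\Delta_{b2},\Delta_{c1},\Delta_{c2})=(12.044,\ 26.286,\ -5.623,\ -7.339,\ -5.534,\ -7.588).
$$

The integrals in Eq. (18) are smooth in $\vartheta$, and we evaluate them with a four-node Gauss rule. For the antitriplet,

$$
\begin{aligned}
K_0&=\big[16.86+8\ln(\mu^2/m_{bc}^2)\big]C_-^2-0.34\,C_+C_-,&K_1&=0.105\,C_-^2+1.26\,C_+^2,\\
\bar K_0&=-0.006\,C_-^2-0.002\,C_+C_--0.013\,C_+^2,&\bar K_1&=-0.042\,C_-^2-0.16\,C_+^2 .
\end{aligned}\tag{23}
$$

The charm mass cannot be neglected. At $\mu=m_b$, the asymptotic form (22) with $\Lambda=\ln(m_b/m_c)$ would give $10.3\,C_-^2+12.9\,C_+^2$ for the scalar. The exact coefficients of $C_-^2$ and $C_+^2$ are $12.2$ and $-0.01$.

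The NLO Wilson coefficients are [11]

$$
C_\pm=\Big[\frac{\alpha_s(M_W)}{\alpha_s(\mu)}\Big]^{d_\pm}\big[1+aJ_\pm+a(M_W)(B_\pm-J_\pm)\big],
$$

with $(d_+,d_-)=(\frac6{23},-\frac{12}{23})$, $(J_+,J_-)=(1.627,-1.428)$ and $(B_+,B_-)=(\frac{11}3,-\frac{22}3)$. We use two-loop five-flavor running with $\alpha_s(M_W)=0.1203$ and truncate all products at NLO. The results are shown in Table III.

**Table III.** Current-current widths in units of $\Gamma_0$.

| $\mu$ | $m_b/2$ | $m_b$ | $2m_b$ |
|---|---|---|---|
| $\alpha_s(\mu)$ | 0.268 | 0.215 | 0.180 |
| Scalar, LO | 2.31 | 1.83 | 1.52 |
| Scalar, NLO | 1.95 | 1.91 | 1.79 |
| Axial vector, single charm | 0.023 | 0.019 | 0.017 |
| Axial vector, all cuts | 0.019 | 0.016 | 0.014 |

The spread of the scalar width falls from $0.79\,\Gamma_0$ to $0.17\,\Gamma_0$. For a pure scalar diquark and a lifetime of $0.3$ ps, this reduces the spread from about 11% of the total width to about 2%. The central NLO coefficient is 8% below the LO value $C_-^2=2.09$ used in Ref. [7]. The four-body cut is negligible for the scalar, but it lowers the axial-vector contribution by about 18%.

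For the penguins we take $C_{3,\dots,6}=(0.014,-0.035,0.009,-0.041)$ and $C_8=-0.15$ near $\mu=m_b$ [11]. Then $\delta C=-0.052$, and Eq. (21) gives

$$
\Gamma(\Xi_{\mathcal S}\to X_{cs})\simeq5.3\times10^{-13}\ {\rm GeV},\qquad\Gamma(\Xi_{\mathcal X}\to X_{cs})\simeq5.8\times10^{-15}\ {\rm GeV}. \tag{24}
$$

The corresponding values in Ref. [5] are $5.7\times10^{-13}$ GeV and $5.6\times10^{-16}$ GeV.

At the reference angle $\sin\theta=0.39$, the branching ratio is $1.3\%\times\tau/(0.1\ {\rm ps})$. Its minimum over all mixing angles is $0.09\%\times\tau/(0.1\ {\rm ps})$. The current-current results for $X_{cd}$ follow by replacing $V_{cs}$ with $V_{cd}$.

These absolute rates carry an uncertainty of about 20% from $|\psi_{bc}(0)|^2$. They also depend on the pole masses and omit relativistic corrections. The latter may be important for the small axial-vector width. Table III shows only the renormalization-scale dependence.

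## V. Conclusion

We have calculated the $bc\to cs$ weak-annihilation coefficients at NLO with exact charm-mass dependence. Equation (21) gives the single-charm width. Equation (20) replaces the LO current-current $W$-exchange coefficient in lifetime calculations for $\Xi_{bc}$ and $\Omega_{bc}$, and its sextet entries also apply to $bc$ tetraquarks. The correction stabilizes the scalar-diquark width, and the axial-vector width is an order of magnitude above the earlier result.

We have not calculated the NLO corrections to heavy-heavy Pauli interference or the remaining cuts of the penguin topologies. They are still needed for a full NLO prediction of the lifetimes.

## Appendix: Loop and phase-space integrals

**The pair $(b,c)$.** Here $P^2=(x-\rho)^2$. Analytic continuation in $\epsilon$ gives

$$
\int_0^1\!\frac{dx}{(P^2)^{1+\epsilon}}=-\frac{r_b^{-1-2\epsilon}+r_c^{-1-2\epsilon}}{1+2\epsilon},\qquad\int_0^1\!\frac{(x-\rho)\,dx}{(P^2)^{1+\epsilon}}=\ln\frac{r_b}{r_c}+\mathcal O(\epsilon).
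$$

**Pairs with a massless leg.** Write $P^2=p^2xd$, with $d=\kappa+(1-\kappa)x$. The value of $\kappa$ is $\delta/r_i$ for $(i,2)$ and $-\delta/z-i0$ for $(1,2)$. Then

$$
\begin{gathered}
\int_0^1\!\frac{\kappa\,dx}{(xd)^{1+\epsilon}}=-\frac1\epsilon+2\ln\kappa-2\epsilon\big[\ln^2\kappa+{\rm Li}_2(1-\kappa)\big]+\mathcal O(\epsilon^2),\\
\int_0^1\!dx\ln(xd)=-2-\frac{\kappa\ln\kappa}{1-\kappa},\qquad\int_0^1\!\frac{dx}d=-\frac{\ln\kappa}{1-\kappa}.
\end{gathered}
$$

**The pairs $(i,1)$.** Here $P^2=AB$, with $A=1-x(1-r_i)$ and $B=z+x(r_i-z)$. Define $I_A=-\ln r_i/(1-r_i)$ and $I_B=\ln(r_i/z)/(r_i-z)$. Partial fractions give

$$
\int_0^1\!dx\,\frac n{P^2}=\frac{I_A}2+\Big(r_i+\frac z2\Big)I_B,\qquad\int_0^1\!dx\ln P^2=-2+\ln r_i+r_iI_A+zI_B .
$$

For the soft term, substitute $y=B/A\in[z,1]$. Then

$$
\frac{2p\cdot q\,dx}{P^2}=\eta\frac{dy}y,\qquad P^2=\frac{y\,r_i^2\delta^2}{(r_i-z)^2(1+\gamma_iy)^2},
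$$

which produces the dilogarithms in $F_{i1}$.

**Real emission.** Let $g=-\ln t-3\ln(1-t)+2\ln u$ and $H=4{\rm Li}_2(\delta)+\ell^2/2$. All integrals run over $0<t<1$. The factor $\Omega=\xi^2$ requires

$$
\begin{gathered}
\delta^2\!\int\!\frac{t(1-t)}{u^2}=-2-\eta\ell,\qquad\delta^2\!\int\!\frac{t(1-t)g}{u^2}=-4+\frac{(1+3z)\ell}\delta+\eta H,\\
\delta^2\!\int\!\frac{t(1-t)^2}{u^3}=-\frac{(1+2z)\ell}{\delta^2}-\frac{5+z}{2\delta}.
\end{gathered}
$$

The factor $\Omega=(1-\xi)^2$ requires, to the order needed,

$$
\begin{gathered}
\int t^{-1-\epsilon}(1-t)^{1-3\epsilon}u^{2\epsilon}=\frac{\Gamma(-\epsilon)\Gamma(2-3\epsilon)}{\Gamma(2-4\epsilon)}+2\epsilon\Big[1+\frac{z\ell}\delta-{\rm Li}_2(\delta)\Big],\\
\int t^{-1-\epsilon}\frac{(1-t)^2}u=-\frac1\epsilon-\frac1\delta-\frac{z^2\ell}{\delta^2}.
\end{gathered}
$$

For $\Omega=1=\xi^2+(1-\xi)^2+2\xi(1-\xi)$ we also need

$$
\delta\!\int\!\frac{1-t}u=1+\frac{z\ell}\delta,\qquad\delta\!\int\!\frac{(1-t)g}u=2-\frac z\delta(2\ell+H),\qquad\delta\!\int\!\frac{(1-t)^2}{u^2}=\eta+\frac{2z\ell}{\delta^2}.
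$$

Inserting these in Eq. (10) gives

$$
\begin{aligned}
R_1={}&\frac{4+2\eta\ell}\epsilon+16-4\lambda(2+\eta\ell)+2\ell-2\eta H-\frac{(1+2z)\ell}{\delta^2}-\frac{5+z}{2\delta},\\
R_2={}&\frac2{\epsilon^2}+\frac{5-4\lambda}\epsilon+\frac{37}2-2\pi^2+4\lambda^2-10\lambda+4{\rm Li}_2(\delta)-\frac1\delta-\frac{z(4-3z)\ell}{\delta^2},\\
R_{12}={}&\frac2{\epsilon^2}+\frac{5-4\lambda+2\ell}\epsilon+17-2\pi^2-4{\rm Li}_2(\delta)+4\lambda^2-4\lambda\ell-\ell^2\\&-10\lambda+2\ell-\frac{(1+3z)\ell}\delta .
\end{aligned}
$$
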